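# On Cycles and Chaos in the Dynamics of Inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies whether inequality settles down in the standard dynastic model of occupational choice without credit. With two occupations, every equilibrium is known to converge to a steady state. I show that this fails with three. For every smooth, strictly concave utility function and every discount factor, there is a neoclassical technology under which the equilibrium is unique and oscillates forever from an open set of initial conditions. The unique equilibrium can also display cycles of every period and chaos. With a continuum of occupations, cycles arise even under Cobb–Douglas production and constant relative risk aversion. Convergence holds for any finite number of occupations when utility is close to linear.

> Economic inequality is of interest not only at some intrinsic level, but also for its close connections to diverse variables ... It is only natural, then, to study the evolution of inequality in an economic system.
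> **Mookherjee and Ray (2002)**

## 1 Introduction

Economists have long disagreed about what markets do to inequality. In Becker and Tomes (1979) and Loury (1981), differences between families fade unless luck renews them. In Ljungqvist (1993), Freeman (1996), and Mookherjee and Ray (2003), markets create such differences. Every occupation must be filled, some require costly training, and parents cannot borrow against their children's earnings.

The second view is mostly a theory of steady states, so it matters whether the economy reaches one. Ray (2006), in work dating from 1990, proves that it does when there are two occupations. Mookherjee and Ray (2003) characterize steady states for a general set of occupations, but their convergence analysis also assumes two. To my knowledge, convergence with more occupations has remained unresolved.

This paper answers two questions. (i) Must the occupational distribution converge when dynasties have identical preferences, perfect foresight, and no shocks? (ii) If not, is convergence restored by patience, by perfectly divisible training, or by weak wealth effects?

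The answer to the first question is no, already with three occupations. With two occupations, constant returns imply that a fall in the skill premium raises the unskilled wage. A third occupation breaks this link. When more workers are trained, the wages of both trained and untrained workers can fall, with the gain going to the top occupation. Workers are then too poor to train their children, so trained labor becomes scarce and wages recover. I show that this mechanism can approximate any law of motion whose slope is at most one. The equilibrium is unique, so no selection rule can remove the fluctuations.

On the second question, patience does not help: a single economy can be chaotic for all discount factors close to one. Divisibility does not help either. With a continuum of occupations there is at most one steady state, yet three-period cycles arise under standard functional forms. Weak wealth effects do restore convergence, for any finite number of occupations.

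**Related Literature** The model and the sorting property in Lemma 1 come from Mookherjee and Ray (2003) and Ray (2006). Banerjee and Newman (1993) and Galor and Zeira (1993) study history dependence under warm-glow bequests, and Mookherjee and Ray (2010) combine a rich occupational structure with financial bequests. The closest non-convergence result is that of Mookherjee and Napel (2007), who obtain it by adding heterogeneous abilities. Caravaggio, Catola, and Leoni (2026) obtain chaotic educational choices from social influence. Neither feature is present here.

The paper also relates to work on endogenous fluctuations in growth models. Becker and Foias (1987) and Sorger (1994) find cycles under borrowing constraints when capital income can fall as capital rises, and the mechanism here is a labor market counterpart of theirs. Constructing fundamentals to match a given law of motion follows Boldrin and Montrucchio (1986). They choose a small discount factor, whereas I take preferences and discounting as given.

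Section 2 sets out the model, and Section 3 treats three occupations. Section 4 turns to a continuum of occupations, and Section 5 gives the convergence result. Section 6 works through an example, and Section 7 closes the paper.

## 2 Model

There is a unit mass of dynasties, each with one adult at each date $t=0,1,\dots$. There are $n$ occupations. Training a child for occupation $h$ costs $x_h$ units of the final good, where $0=x_1<\dots<x_n$. There is no credit and there are no financial bequests.

### 2.1 Dynasty's Problem

Given wages $w_t(h)$ and an initial occupation $h_0$, a dynasty chooses $h_1,h_2,\dots$ to maximize
$$\sum_{t\ge0}\delta^t u\big(w_t(h_t)-x_{h_{t+1}}\big),\qquad 0<\delta<1. \tag{1}$$
The function $u$ is $C^2$ on $(\underline c,\infty)$ with $u'>0>u''$, where $-\infty\le\underline c\le0$. Consumption at or below $\underline c$ is infeasible and has utility $-\infty$. This covers both the case in which consumption must be positive and the case in which every occupation is affordable at some utility cost.

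### 2.2 Production and Equilibrium

Output is $F(\lambda)$, where $\lambda_h$ is the mass of adults in occupation $h$. I call $F$ *regular* if:

- it is continuous, concave, and homogeneous of degree one on $\mathbb R^n_+$;
- on the interior it is $C^2$, has positive marginal products, and has a Hessian that is negative definite along the simplex;
- $F_h\to\infty$ as $\lambda_h\to0$ and $F_h\to0$ as $\lambda_h\to\infty$, and $F$ has no supergradient on the boundary of the simplex.

By the last condition, competitive firms employ every occupation.

**Definition 1.** Given $\lambda_0\gg0$, an *equilibrium* consists of a plan for each dynasty, distributions $\lambda_t\gg0$, and wages $w_t$ such that:

- each plan maximizes (1) and has finite value;
- the plans generate $\lambda_t$;
- $w_t=\nabla F(\lambda_t)$.

A *steady state* is a distribution whose constant repetition is an equilibrium. Uniqueness of equilibrium refers to the sequence $(\lambda_t)$.

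The continuation utility of an adult in occupation $h$ satisfies
$$V_t(h)=\max_j\{u(w_t(h)-x_j)+\delta V_{t+1}(j)\}. \tag{2}$$

**Lemma 1 (Sorting).** *Every equilibrium has the following properties.*

*(a) If $w_t(h)<w_t(k)$ and $j$ is optimal for a parent in occupation $k$, then*
$$u(w_t(k))-u(w_t(h))\le V_t(k)-V_t(h)\le u(w_t(k)-x_j)-u(w_t(h)-x_j).$$

*(b) For $t\ge1$, both $V_t(h)$ and $w_t(h)$ are strictly increasing in $h$.*

*(c) A strictly richer parent never chooses a strictly cheaper occupation.*

**Proof.** In Appendix A.

## 3 Results

Let $n=3$. Call occupations 1 and 2 *workers* and occupation 3 the *elite*. Describe a distribution by
$$s=\frac{\lambda_2}{\lambda_1+\lambda_2},\qquad r=\frac{\lambda_3}{\lambda_1+\lambda_2},$$
the trained share of workers and the relative size of the elite.

For intuition, suppose that $r$ is constant and $x_2$ is small. Let $w(s)$ be the untrained wage and $\pi(s)$ the premium for occupation 2. A marginal parent equates the cost and benefit of training:
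$$x_2\,u'(w(s_t))\approx\delta\,\pi(s_{t+1})\,u'(w(s_{t+1})).$$
Given a map $\varphi$, try
$$w(s)=\bar w+\eta\varphi(s),\qquad \pi(s)=\frac{x_2}{\delta}\,\frac{u'(\bar w+\eta s)}{u'(\bar w+\eta\varphi(s))}.$$
The condition becomes $s_{t+1}\approx\varphi(s_t)$. Concavity of $F$ requires $\pi$ to decrease, which holds for small $\eta$ if $\varphi'<1$. Concavity does not restrict the shape of $w$, because the elite receives the residual output. The first proposition makes this argument exact and excludes all other equilibria.

**Proposition 1 (Equilibrium Laws of Motion).** *Fix $u$ and $\bar\delta\in(0,1)$. If $\underline c>-\infty$, the value $\bar\delta=1$ is also allowed. Let $I\subset(0,1)$ be a compact interval, let $\varphi:[0,1]\to\operatorname{int}I$ be continuous with $\varphi(s)-s$ nonincreasing, and let $\varepsilon>0$.*

*There are training costs, a regular technology, and open intervals $J\ni1$ and $U\ni\bar\delta$ with the following property. For every $\delta\in U\cap(0,1)$ and $(s_0,r_0)\in I\times J$, there is exactly one equilibrium. It satisfies*
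$$r_t=r_0,\qquad s_{t+1}=\psi(s_t),$$
*where $\psi:I\to I$ is continuous, does not depend on $s_0$, and obeys $\max_I|\psi-\varphi|<\varepsilon$.*

**Proof.** In Appendix A.

Two choices of $\varphi$ give the failure of convergence.

**Corollary 1 (Cycles and Chaos).** *Fix any $u$ and any $\delta\in(0,1)$.*

*(a) For every $\varepsilon\in(0,1/8)$, there are a three-occupation economy with regular technology and an open interval $J$ such that no equilibrium converges when $r_0\in J$ and $\varepsilon\le|s_0-\frac12|\le\frac12-\varepsilon$. From date 1 on, the unique equilibrium alternates between the $\varepsilon$-neighborhoods of $s=1/4$ and $s=3/4$.*

*(b) There are a three-occupation economy with regular technology and an open interval $J$ such that, for each $r_0\in J$, the unique equilibrium law of motion has cycles of every period and is chaotic in the sense of Li and Yorke.*

**Proof.** In Appendix A.

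By the convergence theorem of Ray (2006), three is the smallest number of occupations for which this can happen. The next result holds the economy fixed while dynasties become patient.

**Corollary 2 (No Turnpike).** *If $\underline c>-\infty$, each part of Corollary 1 holds in a single economy for all $\delta$ in some interval $(\delta_0,1)$.*

**Proof.** In Appendix A.

## 4 A Continuum of Occupations

The results above use indivisible training and a constructed technology. This section drops both features. Identify each occupation with its cost $x\in[0,X]$, and let $\lambda$ be a positive continuous density. Let $u'(c)=c^{-\gamma}$ on $(0,\infty)$, and let
$$F(\lambda)=A\Big(\int_0^X\alpha(x)^{1/\sigma}\lambda(x)^{(\sigma-1)/\sigma}dx\Big)^{\sigma/(\sigma-1)},$$
where $\alpha$ is a positive probability density. At $\sigma=1$ this is the Cobb–Douglas technology $A\exp\int\alpha\log(\lambda/\alpha)$.

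The marginal product of occupation $x$ is $A^{1-1/\sigma}(\alpha(x)F/\lambda(x))^{1/\sigma}$. Put $g(w)=\int_1^w v^{-\sigma}dv$. By substitution, a wage function $w$ equals marginal products if and only if
$$\lambda=K\alpha w^{-\sigma}\ \text{ for some }K>0,\qquad \int_0^X\alpha\,g(w)\,dx=g(A). \tag{3}$$

In a steady state, children follow their parents and the Euler equation gives $w'=1/\delta$. Condition (3) then determines $w(0)$. So there is at most one steady state, as in Mookherjee and Ray (2003). Equilibria nevertheless need not converge.

**Proposition 2 (Three-period Cycle with Divisible Training).** *For every $\delta\in(0,1)$ there is $\bar\kappa>0$ with the following property. Whenever $\gamma\ge1$ and $0<\sigma<\bar\kappa\gamma$, there are $X$, $A$, and a smooth positive density $\alpha$ for which the economy has an equilibrium of least period three.*

**Proof.** In Appendix A.

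The proposition covers Cobb–Douglas production with high risk aversion, and logarithmic utility with a low elasticity of substitution. The mechanism is a phase shift. A wage fluctuation in one occupation changes what its members will pay for training, which moves the next generation's wage slightly higher up the ladder. These shifts accumulate until some occupations boom while others slump. That is what the second condition in (3) requires.

## 5 Convergence under Weak Wealth Effects

With linear utility, the economy moves in one generation to the maximizer of $\delta F(\lambda)-x\cdot\lambda$ on the simplex. Strict concavity typically produces a continuum of steady states, and closeness to the linear case does not by itself rule out small oscillations. The next result rules them out.

**Proposition 3 (Convergence).** *Fix $n$, the training costs, $\delta$, and a regular $F$. There is $\varepsilon>0$ such that, if $\underline c=-\infty$ and $\sup u'\le(1+\varepsilon)\inf u'$, every equilibrium converges geometrically to a steady state.*

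**Proof.** In Appendix A.

The order of the quantifiers matters. For a given technology, sufficiently little curvature ensures convergence. By Corollary 1, no strictly concave $u$ ensures it for all technologies.

## 6 A Numerical Example

Wage movements are small in the proof of Proposition 1, but they can be large. Let $u=\log$, $\delta=1/2$, and $(x_1,x_2,x_3)=(0,1,20)$. Consider the following cycle.

| Date | Distribution | Wages |
|---|---|---|
| Even | $\lambda^e=(0.4,\ 0.1,\ 0.5)$ | $w^e=(10,\ 15.0625,\ 100)$ |
| Odd | $\lambda^o=(0.1,\ 0.4,\ 0.5)$ | $w^o=(4.05,\ 5,\ 108)$ |

Since $w^e\cdot\lambda^e<w^o\cdot\lambda^e$ and $w^o\cdot\lambda^o<w^e\cdot\lambda^o$, these wages are the marginal products of $F(\lambda)=\min\{w^e\cdot\lambda,\,w^o\cdot\lambda\}$. This technology is not regular and is used only for illustration.

Workers cannot afford occupation 3. An elite parent who stops paying for it gains at most $\log(5/4)$ and loses at least $\log5$. Untrained workers are indifferent about training at even dates, and trained workers are indifferent at odd dates, because
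$$\log\frac{10}{9}=\frac12\log\frac{5}{4.05},\qquad \log\frac54=\frac12\log\frac{14.0625}{9}.$$
So the cycle is an equilibrium. An untrained worker at an even date earns twice as much as a trained worker at an odd date.

## 7 Conclusion

Convergence in the dynastic model of occupational choice does not extend beyond two occupations. With three, the unique equilibrium can cycle or be chaotic for any preferences and discount factor. With a continuum, cycles arise under standard functional forms. Steady-state analysis therefore needs a further assumption, and Proposition 3 provides one.

The constants in Propositions 2 and 3 are not explicit, and Proposition 2 does not assert uniqueness of the equilibrium path. In particular, these results do not decide convergence when production is Cobb–Douglas and utility is also logarithmic.

## Appendix A: Proofs

### Proof of Lemma 1

(a) A parent in $k$ can copy an optimal choice $i$ of a parent in $h$. Hence $V_t(k)-V_t(h)\ge u(w_t(k)-x_i)-u(w_t(h)-x_i)$, and concavity gives the lower bound. A parent in $h$ can copy $j$, which gives the upper bound. If copying is infeasible, that bound is $+\infty$.

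(b) Let $h<k$. Some parent chooses $k$ at date $t-1$ although $h$ is cheaper, so $V_t(k)>V_t(h)$. By (2), value is a strictly increasing function of the current wage, so $w_t(k)>w_t(h)$.

(c) For $i<j$, the utility cost $u(w-x_i)-u(w-x_j)$ is strictly decreasing in $w$ wherever it is finite. The benefit $\delta(V_{t+1}(j)-V_{t+1}(i))$ does not depend on $w$. ∎

### Proof of Proposition 1

Extend $\varphi$ by constants outside $[0,1]$, mollify it, and mix it with the midpoint of $I$ using a small weight. This changes $\varphi$ arbitrarily little, so we may assume that it is smooth with $\varphi'<1$. Write $I=[\underline s,\bar s]$, $x=x_2$, and $X=x_3$. The parameter $x$ is chosen last.

**Step 1: Base wages.** Fix $\bar w>0$. For an elite wage $W$, put
$$a^*=u(\bar w)-u(\bar w-X),\quad b^*=u(W)-u(W-X),\quad \nu^*=u(W-X)-u(\bar w).$$

If $\bar\delta<1$, take $X\in(0,\bar w)$. The expression $\bar\delta\nu^*-(1-\bar\delta)b^*$ is strictly increasing in $W$ and negative at $W=\bar w+X$. It is positive for large $W$, because $\nu^*\to\infty$ if $u$ is unbounded above and $b^*\to0$ otherwise. Since $b^*<a^*$, a value of $W$ slightly above its zero gives
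$$(1-\bar\delta)b^*<\bar\delta\nu^*<(1-\bar\delta)a^*.$$
If $\bar\delta=1$, take $X>\bar w-\underline c$ and $W>\bar w+X$, so that $\nu^*>0$.

In either case, there are $d>0$ and $U\ni\bar\delta$ such that, for $\delta\in U\cap(0,1)$,
$$(1-\delta)b^*+3d<\delta\nu^*,\qquad\text{and, if }\bar\delta<1,\quad \delta\nu^*+2d<(1-\delta)a^*. \tag{4}$$

Each of $0=u(\bar w)-u(\bar w)$, $b^*$, $\nu^*$, and $\nu^*+b^*$ is a difference of two finite values of $u$. So are $a^*$ and $\nu^*+a^*$ when $\bar\delta<1$. Choose $\beta>0$ so that each difference changes by less than $d$ when its arguments move by at most $2\beta$. If $\bar\delta=1$, also require $\bar w+\beta-X<\underline c$.

Call wages *typical* if both worker wages are within $\beta$ of $\bar w$ and the elite wage is within $\beta$ of $W$. Throughout, $x<\beta$.

**Step 2: Technology.** For $\eta\in(0,\beta/2)$, let
$$m(s)=u'(\bar w+\eta s),\qquad R(s)=\frac{m(s)}{\bar\delta\,m(\varphi(s))}.$$
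As $\eta\to0$, uniformly on $[0,1]$,
$$\frac{(\log R)'}{\eta}\to\frac{u''(\bar w)}{u'(\bar w)}(1-\varphi'),\qquad \frac{(m/\bar\delta-m\circ\varphi)'}{\eta}\to u''(\bar w)\Big(\frac1{\bar\delta}-\varphi'\Big).$$
Both limits are negative. Fix $\eta$ so that
$$R'<0,\qquad (m/\bar\delta-m\circ\varphi)'<0\quad\text{on }[0,1]. \tag{5}$$

Put $\rho=x^2$ and $\theta=\bar w/(\bar w+W)$, and define
$$E(s)=1+\frac{x}{\bar w}\int_0^sR,\qquad K(s)=\Big(\frac{1-\varphi(s)}{\varphi(s)}\Big)^{\rho},\qquad C(k,r)=(k^{-1/\rho}+r^{-1/\rho})^{-\rho}.$$
With $L=\lambda_1+\lambda_2$, let $F(\lambda)=Lf(s,r)$, where
$$f(s,r)=(\bar w+W)E(s)^\theta r^{1-\theta}+\eta\,C(K(s),r)+\rho\,[s(1-s)r]^{1/3}. \tag{6}$$

The first two terms are concave functions of $(E,r)$ and $(K,r)$. By the chain rule, the Hessian of their sum in $(s,r)$ is a negative semidefinite matrix plus the following term in the $(s,s)$ entry:
$$x(r/E)^{1-\theta}R'+\eta\,C_kK''.$$
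We have $K''=O(x^2)$ and $0<C_k=(C/K)^{1+1/\rho}\le\min\{1,r/K\}\le2r^{1-\theta}$. So by (5), for small $x$ the extra term is negative at every $(s,r)$. Thus the first two terms give a concave homogeneous function of $\lambda$. The third gives $\rho(\lambda_1\lambda_2\lambda_3)^{1/3}$, whose Hessian is negative definite along the simplex.

The partial derivatives of $LE(s)$ and $LK(s)$ in $\lambda_1,\lambda_2$ are $1+O(x)$. Hence every term of $F$ has positive marginal products, and these vanish as the corresponding input tends to infinity. The third term has infinite slope where exactly one input is zero, and the first has infinite slope at the vertices of the simplex. All terms extend continuously to $\mathbb R^3_+$. So $F$ is regular.

**Step 3: Wages.** Write $w_h$ for the wage of occupation $h$ as a function of $(s,r)$, and let $\omega=(1-s)w_1+sw_2$. Then
$$w_3=f_r,\qquad w_2-w_1=f_s,\qquad \omega=f-rf_r.$$
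By concavity, $w_3$ is nonincreasing and $\omega$ is nondecreasing in $r$.

Let $J=(1-\rho^2,1+\rho^2)$. All estimates below are uniform in $r\in J$. Since $r^{-1/\rho}=1+O(\rho)$, we have $C(K(s),r)=1+O(\rho)$ in $C^2[0,1]$ and $C_r(K(s),r)=1-\varphi(s)+O(\rho)$ in $C^1[0,1]$. Omitting the third term of (6) therefore gives, in $C^1[0,1]$,
$$w_1=\bar w+\eta\varphi+O(x),\quad w_2-w_1=xR+O(x^2),\quad w_3=W+\eta(1-\varphi)+O(x). \tag{7}$$

The third term raises every wage. It adds $O(x^2)$ to $\omega$ and $w_3$ for all $s$, to $w_1$ for $s\le\bar s$, and to $w_2$ for $s\ge\underline s$. On $I$, its contribution is $O(x^2)$ in $C^1$. Hence for small $x$, wages are typical on $I\times J$, and
$$|\omega-\bar w|\le\beta,\qquad |w_3-W|\le\beta\qquad\text{on }(0,1)\times J. \tag{8}$$

Fix $r=r_0\in J$ and define the following functions of $s$:
$$a=u(w_1)-u(w_1-x),\qquad b=u(w_2)-u(w_2-x),\qquad \nu=u(w_2-x)-u(w_1),$$
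$$p=\nu+b=u(w_2)-u(w_1),\qquad P=\nu+a=u(w_2-x)-u(w_1-x).$$
On $I$ we have $w_1<w_2$, so $b<a$. Writing each difference as an integral of $u'$ and using (7), we get as $x\to0$
$$a/x,\ b/x\to m\circ\varphi,\qquad p/x,\ P/x\to m/\bar\delta\qquad\text{in }C^1(I). \tag{9}$$
By (5) and $m'<0$, the functions $p$, $P$, and $\nu=p-b$ are strictly decreasing on $I$ for small $x$.

The bounds on the third term also give, uniformly, $p/x\ge m(\underline s)/\bar\delta-o(1)$ for $s\le\underline s$ and $P/x\le m(\bar s)/\bar\delta+o(1)$ for $s\ge\bar s$. Moreover $m(\bar s)<\min m\circ\varphi\le\max m\circ\varphi<m(\underline s)$. After shrinking $U$ and then $x$, we obtain
$$\delta p(s)>\max_Ia\quad\text{for }s\le\underline s,\qquad \delta P(s)<\min_Ib\quad\text{for }s\ge\bar s. \tag{10}$$

**Step 4: The law of motion.** Let med denote the median of three numbers. On $I$, define
$$\Delta=\operatorname{med}\{p,\ \nu/(1-\delta),\ P\}.$$
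This function is continuous and strictly decreasing, because its three arguments are. It satisfies
$$\Delta=\nu+\operatorname{med}\{b,\delta\Delta,a\}.$$
To check this, put $N=\nu/(1-\delta)$. If $b\le\delta N\le a$, then $\Delta=N$. If $\delta N>a$, then $\Delta=P$ and $\delta P-a=(1-\delta)(\delta N-a)>0$. If $\delta N<b$, then $\Delta=p$ and $\delta p<b$. The identity holds in each case.

By (10), there is a unique continuous $\psi:I\to I$ with
$$\delta\Delta(\psi(s))=\operatorname{med}\{b(s),\delta\Delta(s),a(s)\}=\Delta(s)-\nu(s). \tag{11}$$
Since $p\le\Delta\le P$, (9) gives $(\delta/\bar\delta)\,m\circ\psi-m\circ\varphi\to0$ as $x\to0$, uniformly in $s$, $r_0$, and $\delta$. Since $m'<0$, we have $\max_I|\psi-\varphi|<\varepsilon$ once $U$ and $x$ are small. Fix them.

**Step 5: Existence.** Let $s_t=\psi^t(s_0)$ and $r_t=r_0$. Give each dynasty a fixed rank consistent with its initial occupation, and assign occupations by rank at every date. Define the bounded values
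$$V_t(h)=\sum_{j\ge0}\delta^ju(w_{t+j}(h)-x_h).$$
By (11), $V_t(2)-V_t(1)=\Delta(s_t)$ and $b(s_t)\le\delta\Delta(s_{t+1})\le a(s_t)$. So each worker weakly prefers her own occupation to the other worker occupation.

If $s_{t+1}>s_t$, then $\Delta(s_{t+1})<\Delta(s_t)$, and (11) gives $\delta\Delta(s_{t+1})=a(s_t)$. Parents in occupation 1 are then indifferent between 1 and 2. Likewise, if $s_{t+1}<s_t$, parents in occupation 2 are indifferent.

For $h=1,2$, the quantity $(1-\delta)(V_t(3)-V_t(h))$ is within $d$ of $\nu^*$. By (4), $\delta(V_t(3)-V_t(h))>b^*+d$, so elite parents choose 3. If $\bar\delta<1$, (4) also gives $\delta(V_t(3)-V_t(h))<a^*-d$, so workers do not choose 3. If $\bar\delta=1$, they cannot afford it.

Thus $V$ solves (2), and the assigned choices attain the maximum. Since $V$ and wages are bounded, iterating (2) shows that the assigned plans are optimal.

**Step 6: Uniqueness.** Take any equilibrium from $(s_0,r_0)$, and let $D_t=V_t(2)-V_t(1)$.

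*Claim 1. If $r_t=r_0$ and wages at $t$ are typical, then no worker chooses 3 and every elite parent chooses 3.*

Suppose that $r_{t+1}\ge r_0$ and some worker chooses 3. This requires $\bar\delta<1$, and it implies $\delta(V_{t+1}(3)-V_{t+1}(2))\ge a^*-d$. Monotonicity in $r$, (8), and Lemma 1(b) give $w_{t+1}(3)\le W+\beta$ and $w_{t+1}(2)\ge\omega\ge\bar w-\beta$. By Lemma 1(a) and concavity,
$$V_{t+1}(3)-V_{t+1}(2)\le u(W+\beta-X)-u(\bar w-\beta-X)\le\nu^*+a^*+d.$$
These two inequalities contradict (4).

Suppose that $r_{t+1}\le r_0$ and some elite parent chooses $j\in\{1,2\}$. Then $\delta(V_{t+1}(3)-V_{t+1}(j))\le b^*+d$. Some parent chooses 1, and her wage is at least $\bar w-\beta$, so $\delta D_{t+1}\le d$. Hence $\delta(V_{t+1}(3)-V_{t+1}(1))\le b^*+2d$. This time $w_{t+1}(3)\ge W-\beta$ and $w_{t+1}(1)\le\omega\le\bar w+\beta$, so Lemma 1(a) gives
$$V_{t+1}(3)-V_{t+1}(1)\ge u(W-\beta)-u(\bar w+\beta)\ge\nu^*+b^*-d.$$
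This also contradicts (4).

The first argument excludes $r_{t+1}>r_0$ and the second excludes $r_{t+1}<r_0$. So $r_{t+1}=r_0$, both arguments apply, and the claim follows.

*Claim 2. For all $t$, $r_t=r_0$ and $s_t\in I$.*

Suppose that this holds at $t$. By Claim 1, $r_{t+1}=r_0$, some worker chooses 1, and some worker chooses 2. Therefore
$$b(s_t)\le\delta D_{t+1}\le a(s_t). \tag{12}$$
Lemma 1 gives $D_{t+1}\ge p(s_{t+1})$, so $s_{t+1}>\underline s$ by (10). Step 3 and $w_{t+1}(1)<w_{t+1}(2)$ then show that wages at $t+1$ are typical. By Claim 1, workers at $t+1$ choose 1 or 2, so Lemma 1(a) gives $D_{t+1}\le P(s_{t+1})$. By (10) and (12), $s_{t+1}<\bar s$. This proves the claim.

It remains to identify $s_{t+1}$. By Claim 1 and (12), each worker's own occupation is an optimal choice, so $D_t=\nu(s_t)+\delta D_{t+1}$. Put $G_t=D_t-\Delta(s_t)$. This sequence is bounded, and (11) gives
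$$G_t=\delta D_{t+1}-\operatorname{med}\{b(s_t),\delta\Delta(s_t),a(s_t)\}. \tag{13}$$

Suppose that $G_t>0$. Then $\delta D_{t+1}>b(s_t)$, so all trained workers choose 2 and $s_{t+1}\ge s_t$. By (12), the median in (13) is below $a(s_t)$, so it is at least $\delta\Delta(s_t)$. Hence
$$0<G_t\le\delta(D_{t+1}-\Delta(s_t))\le\delta G_{t+1}.$$
Iterating contradicts boundedness.

Suppose that $G_t<0$. Then $\delta D_{t+1}<a(s_t)$, so $s_{t+1}\le s_t$. The median is above $b(s_t)$, so it is at most $\delta\Delta(s_t)$. Hence $0>G_t\ge\delta G_{t+1}$, and iterating again gives a contradiction.

So $G_t=0$ for all $t$. By (11) and (13), $\Delta(s_{t+1})=D_{t+1}=\Delta(\psi(s_t))$, which gives $s_{t+1}=\psi(s_t)$. ∎

### Proof of Corollaries 1 and 2

Apply Proposition 1 with $\bar\delta=\delta$ for Corollary 1 and with $\bar\delta=1$ for Corollary 2.

(a) Take $I=[\varepsilon,1-\varepsilon]$. Let $\varphi$ equal $3/4$ on $[0,\frac12-\varepsilon]$, equal $1/4$ on $[\frac12+\varepsilon,1]$, and be linear in between. Then $\psi$ maps $[\varepsilon,\frac12-\varepsilon]$ into the $\varepsilon$-neighborhood of $3/4$, which lies in $[\frac12+\varepsilon,1-\varepsilon]$. It maps the latter interval into the $\varepsilon$-neighborhood of $1/4$, which lies in the former.

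(b) Theorem 1 of Li and Yorke (1975) concerns a continuous self-map $\psi$ of an interval with a point satisfying $\psi^3(s)\le s<\psi(s)<\psi^2(s)$. It states that $\psi$ has periodic points of every least period. It also gives an uncountable set in which any two distinct points satisfy
$$\liminf_t|\psi^t(s)-\psi^t(s')|=0<\limsup_t|\psi^t(s)-\psi^t(s')|.$$
Take $I=[0.1,0.9]$ and
$$\varphi(s)=\max\Big\{\tfrac15,\ \min\big\{\tfrac25+\tfrac23s,\ \tfrac{13}5-3s\big\}\Big\}.$$
Its slopes are below one, and it sends $0.3\mapsto0.6\mapsto0.8\mapsto0.2$. The required inequalities are strict at $s=0.3$, so they hold for $\psi$ when $\varepsilon$ is small. ∎

### Proof of Proposition 2

Put $\varepsilon=1/\gamma$ and $\kappa=\sigma/\gamma$, and define
$$\ell(y)=\frac{\log(1+\varepsilon y)}{\varepsilon},\qquad \Gamma(y)=\int_0^ye^{-\kappa\ell(v)}dv.$$
Then $u'(1+\varepsilon y)=e^{-\ell(y)}$ and $g(1+\varepsilon y)=\varepsilon\Gamma(y)$. Both $\ell$ and $\Gamma$ are smooth in $(y,\varepsilon,\kappa)$ wherever $1+\varepsilon y>0$, including at $\varepsilon=0$.

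Fix $\varepsilon_0\in[0,1]$. I construct the cycle for all positive $(\varepsilon,\kappa)$ in a neighborhood of $(\varepsilon_0,0)$. Finitely many such neighborhoods cover $[0,1]\times\{0\}$, which yields $\bar\kappa$.

**Step 1: A boundary value problem.** Let
$$\mu=\frac3{2\delta},\qquad \xi=\frac{\sqrt3}{2\delta},\qquad T(z)=\int_0^z\frac{dv}{1+\varepsilon_0(1/\delta-1)v}.$$
Since $T$ is unbounded, there is $Z$ with $\xi T(Z)=2\pi$. For $p\in\mathbb R^2$ near zero, define
$$\alpha_p(z)=N_p\,T'(z)\,e^{-\mu T(z)}\big[1+p_1\cos\xi T(z)+p_2\sin\xi T(z)\big],$$
where $N_p>0$ makes $\int_0^Z\alpha_p=1$. Let $\zeta_p$ be the inverse of $z\mapsto\int_0^z\alpha_p$. It is smooth and increasing on a neighborhood of $[0,1]$.

Index dynasties by $q\in[0,1]$ and dates modulo 3. For parameters $B\in\mathbb R^3$ and $\tau$, consider the differential system in $q$
$$k_t'=e^{\kappa(\ell(y_t)-B_t)},\qquad y_t'=\delta^{-1}e^{\ell(c_t)-\ell(c_{t-1})}z_t', \tag{14}$$
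where $z_t=\zeta_p(k_t)$ and $c_t=y_t-z_{t+1}$. The initial values are $k_t(0)=0$ and $y_t(0)=\tau\cos(2\pi t/3)$.

At $(\tau,\varepsilon,\kappa)=(0,\varepsilon_0,0)$, the solution is $k_t=q$, $y_t=\zeta_p(q)/\delta$. For nearby values and bounded $B$, the solution therefore exists on $[0,1]$ and depends smoothly on all parameters.

Let $M_t=\int_0^1k_t'\,\Gamma(y_t)\,dq$. We choose the five numbers $(B,p)$ to solve the five equations
$$\int_0^1\frac{k_t'-1}{\kappa}\,dq=0\quad(t=0,1,2),\qquad M_1-M_0=M_2-M_0=0. \tag{15}$$
The first three extend smoothly to $\kappa=0$, where they read $\int_0^1\ell(y_t)\,dq-B_t=0$.

**Step 2: Solving the problem.** Set $(\varepsilon,\kappa)=(\varepsilon_0,0)$. Then $k_t=q$ and $y_t=Y_t\circ\zeta_p$, where
$$Y_t'(z)=\delta^{-1}e^{\ell(Y_t-z)-\ell(Y_{t-1}-z)},\qquad Y_t(0)=\tau\cos(2\pi t/3).$$
The functions $Y_t$ do not depend on $(B,p)$, and $M_t=\int_0^Z\alpha_pY_t\,dz$.

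At $\tau=0$ we have $Y_t=z/\delta$. The derivative $H_t=\partial Y_t/\partial\tau$ at $\tau=0$ solves $H_t'=\delta^{-1}T'(H_t-H_{t-1})$. Since $(1-e^{-2\pi i/3})/\delta=\mu+i\xi$,
$$H_t(z)=e^{\mu T(z)}\cos\big(\xi T(z)+2\pi t/3\big).$$
Changing the variable of integration to $T$ gives
$$\int_0^Z\alpha_pH_t\,dz=\frac{\pi N_p}{\xi}\Big[p_1\cos\frac{2\pi t}3-p_2\sin\frac{2\pi t}3\Big].$$
Hence $(M_1-M_0,\,M_2-M_0)=\tau\,\Phi(p,\tau)$, where $\Phi$ is smooth and
$$\Phi(p,0)=\frac{\pi N_p}{2\xi}\big(-3p_1-\sqrt3\,p_2,\ -3p_1+\sqrt3\,p_2\big).$$

This map has a nondegenerate zero at $p=0$. By the implicit function theorem, $\Phi(\cdot,\tau)$ has a nondegenerate zero for all small $\tau>0$. Fix such a $\tau$ and this zero, and set $B_t=\int_0^1\ell(y_t)\,dq$. This solves (15) at $(\varepsilon_0,0)$.

The Jacobian of (15) in $(B,p)$ is block triangular there, with invertible diagonal blocks $-\mathrm{Id}$ and $\tau D_p\Phi$. A second application of the implicit function theorem solves (15) for all $(\varepsilon,\kappa)$ near $(\varepsilon_0,0)$.

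**Step 3: Market clearing.** Take $\varepsilon,\kappa>0$ in this neighborhood. Set $X=\varepsilon Z$ and $\alpha(x)=\alpha_p(x/\varepsilon)/\varepsilon$. At date $t$, give dynasty $q$ the occupation $\varepsilon z_t(q)$ and the wage $1+\varepsilon y_t(q)$.

By (15), $k_t(1)=1$. So $\varepsilon z_t$ is an increasing diffeomorphism from $[0,1]$ onto $[0,X]$, and the assignment defines a density $\lambda_t$ and a wage function $w_t$. By (14),
$$\lambda_t/\alpha=1/k_t'=e^{\kappa B_t}w_t^{-\sigma}.$$
Also $\int\alpha\,g(w_t)\,dx=\varepsilon M_t$ does not depend on $t$. It is an average of values of $g$, so it equals $g(A)$ for some $A>0$. Thus (3) holds at every date.

**Step 4: Optimality.** Consumption is $C_t=1+\varepsilon c_t>0$, and (14) says that $\delta u'(C_t)y_t'=u'(C_{t-1})z_t'$. Let $v_t(q)=\sum_{j\ge0}\delta^ju(C_{t+j}(q))$. The differentiated series telescopes to $v_t'=\varepsilon u'(C_t)y_t'$. Hence $\delta v_{t+1}'=\varepsilon u'(C_t)z_{t+1}'$.

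A parent of rank $q$ who chooses the occupation of rank $\tilde q$ obtains
$$u\big(1+\varepsilon y_t(q)-\varepsilon z_{t+1}(\tilde q)\big)+\delta v_{t+1}(\tilde q).$$
The affordable ranks form an interval containing $q$. On this interval, the derivative in $\tilde q$ is
$$\varepsilon z_{t+1}'(\tilde q)\Big[u'\big(1+\varepsilon y_t(\tilde q)-\varepsilon z_{t+1}(\tilde q)\big)-u'\big(1+\varepsilon y_t(q)-\varepsilon z_{t+1}(\tilde q)\big)\Big].$$
Since $y_t'>0$, it is positive for $\tilde q<q$ and negative for $\tilde q>q$. So the bounded functions $v_t$ solve the Bellman equation, and every assigned plan is optimal.

Finally, $w_t(0)=1+\varepsilon\tau\cos(2\pi t/3)$ is not constant, so the equilibrium has least period three. ∎

### Proof of Proposition 3

Normalize $u$ so that $1\le u'\le1+\varepsilon$. Constants below depend only on $n$, the costs, $\delta$, and $F$. For $k<n$, put $\pi_t^k=w_t(k+1)-w_t(k)$ and $D_t^k=V_t(k+1)-V_t(k)$.

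**Step 1: Localization.** Let $t\ge1$. Both $k$ and $k+1$ are chosen at date $t-1$, so
$$x_{k+1}-x_k\le\delta D_t^k\le(1+\varepsilon)(x_{k+1}-x_k).$$
Lemma 1 gives $\pi_t^k\le D_t^k\le(1+\varepsilon)\pi_t^k$. Hence $\delta\pi_t^k=x_{k+1}-x_k+O(\varepsilon)$. It follows that $\lambda_t$ maximizes $\delta F(\lambda)-\tilde x\cdot\lambda$ on the simplex for some cost vector $\tilde x=x+O(\varepsilon)$.

By regularity, the maximizer $\lambda^*$ at $\tilde x=x$ is interior and unique. By the maximum theorem, all $\lambda_t$ with $t\ge1$ lie in an arbitrarily small ball around $\lambda^*$ when $\varepsilon$ is small. On this ball, $\nabla F$ is Lipschitz and $F$ is strongly concave along the simplex.

By Lemma 1(c), parents and children are matched by quantile. Since the ball is small, a positive mass stays in each occupation and all other moves are between adjacent occupations.

**Step 2: Contraction.** Fix $k$ and define
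$$a_t=u(w_t(k)-x_k)-u(w_t(k)-x_{k+1}),$$
$$b_t=u(w_t(k+1)-x_k)-u(w_t(k+1)-x_{k+1}),$$
$$\nu_t=u(w_t(k+1)-x_{k+1})-u(w_t(k)-x_k).$$
Put $\theta_t=\delta D^k_{t+1}$. Staying is optimal for $t\ge1$, so $b_t\le\theta_t\le a_t$ and $\theta_{t-1}=\delta(\nu_t+\theta_t)$. In particular,
$$\delta(\nu_{t+1}-\nu_t)=(\theta_t-\theta_{t-1})-\delta(\theta_{t+1}-\theta_t).$$

Let $t\ge2$, and let $S_t^k$ be the mass in occupations above $k$. If $S_{t+1}^k>S_t^k$, some parents in $k$ choose $k+1$. Then $\theta_t=a_t$, and
$$\delta(\nu_{t+1}-\nu_t)\ge(a_t-a_{t-1})-\delta(a_{t+1}-a_t).$$
If $S_{t+1}^k<S_t^k$, then $\theta_t=b_t$, and the reverse inequality holds with $b$ in place of $a$.

Let $Z_t=\lambda_{t+1}-\lambda_t$. The derivatives of $a_t$ and $b_t$ with respect to the wage are at most $\varepsilon$ in absolute value. Also $\nu_{t+1}-\nu_t=\pi_{t+1}^k-\pi_t^k+O(\varepsilon|Z_t|)$. In every case, therefore,
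$$(S_{t+1}^k-S_t^k)(\pi_{t+1}^k-\pi_t^k)\ge-C\varepsilon|Z_t|(|Z_t|+|Z_{t-1}|).$$

Summed over $k$, the left side equals $Z_t\cdot(w_{t+1}-w_t)$. By strong concavity, this is at most $-c|Z_t|^2$ for some $c>0$. So for small $\varepsilon$ we have $|Z_t|\le|Z_{t-1}|/2$, and $\lambda_t$ converges geometrically.

Since staying is always optimal and values are bounded, $V_t(h)=\sum_{j\ge0}\delta^ju(w_{t+j}(h)-x_h)$ for $t\ge1$, and this converges too. Passing to the limit in (2) shows that staying is optimal at the limiting wages. The limit is therefore a steady state. ∎
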